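\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\step}[1]{\begin{center}\textit{\underline{#1}}\end{center}}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{flushleft}
{\Large\bf De Branges' approximation theorem without symmetry or analyticity}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
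\end{center}

\begin{abstract}
\noindent
A theorem of L.\,de~Branges uses entire functions of Krein class to describe the weights for which polynomials fail to be dense in a weighted $C_0$-space on the line. A.\,Baranov and H.\,Woracek extended it to spaces of entire functions which admit division of zeros and are symmetric with respect to the real axis.

We drop the symmetry, and we replace entire functions by continuous functions on the line whose real zeros can be divided out. Such spaces fall into three classes which do not depend on the weight. Spaces of the first class are always dense, those of the second obey a logarithmic integral criterion, and those of the third obey a criterion of de~Branges type. In the third class we also determine the distance from an arbitrary function to the space up to the factor $4/\pi$, and this factor is optimal.
\end{abstract}

\section{Introduction}

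Weighted approximation on the real line deals with the following question:
\begin{quote}
\emph{Given a weight $W$ and a linear space $\mc L$ of functions, what can be approximated by elements of $\mc L$ with an error that is uniformly small compared with $W$?}
\end{quote}
By a \emph{weight} we mean a lower semicontinuous function $W:\R\to(0,\infty]$ which is finite somewhere. The space $C_0(W)$ consists of the continuous functions $f:\R\to\C$ with $f/W\to0$ at infinity, and carries the seminorm $\|f\|_W:=\sup|f|/W$. We write
\[
h^\#(z):=\overline{h(\bar z)},\qquad \mt_\pm h:=\limsup_{y\to+\infty}\frac{\log|h(\pm iy)|}{y}.
\]
For polynomials the question is Bernstein's problem; see \cite[Chapter VI]{Ko} for its history. One of its classical solutions is the following \cite{dB2}.

\begin{theorem}[de~Branges, 1959]
Let $W$ be finite and continuous, and let $C_0(W)$ contain the polynomials. They fail to be dense exactly when there is a transcendental entire function $B=B^\#$ of exponential type, with only real and simple zeros, such that
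\[
\int_\R\frac{\log^+|B(x)|}{1+x^2}\,dx<\infty,\qquad \sum_{B(t)=0}\frac{W(t)}{|B'(t)|}<\infty.
\]
\end{theorem}

The most general version known to us is \cite[Theorem 1.6]{BW}. It builds on work of Pitt \cite{Pi}. As reported in \cite{BW}, Sodin and Yuditskii found it independently by the method of \cite{SY}.

\begin{theorem}[Baranov--Woracek, 2012]\label{thm:BW}
Let $\mc L\subseteq C_0(W)$ be a nonzero linear space of entire functions. Assume that $F(z)/(z-w)\in\mc L$ whenever $F\in\mc L$, $w\in\C$, $F(w)=0$, and that $F^\#\in\mc L$ whenever $F\in\mc L$.

If $\mc L$ is not dense, there is an entire function $B=B^\#$, whose zeros are real, simple and form a nonempty set, such that $\sum_{B(t)=0}W(t)/|B'(t)|<\infty$ and each $F/B$, $F\in\mc L$, is of bounded type in $\C^\pm$ and tends to zero along $i\R$. One can achieve $\sup_{F\in\mc L}\mt_+(F/B)=0$.

Conversely, the existence of such a $B$ implies that $\mc L$ is not dense, provided that $W$ is finite at some point where $B$ does not vanish.\footnote{This proviso is not stated in the arXiv version of \cite{BW}, but is used in Remark 5.2 there. It is needed: let $\mc L$ be the constants, $B(z)=z$, $W(0)=1$, and $W=\infty$ elsewhere. The factor $y$ in our condition (K3) below makes the proviso unnecessary.}
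\end{theorem}

Two further lines of work are close to our subject.
\\[1mm]
\textit{Extremal annihilating measures:}
De~Branges' method \cite{dB1} applies the Krein--Milman theorem to the real measures which annihilate $\mc L$. Poltoratski used it for model spaces and for polynomials \cite{Po1,Po2}, and Mitkovski and Poltoratski for de~Branges' Hilbert spaces \cite{MP}. For functions of exponential type see also \cite{BS}. In each case the space comes with a conjugation, which tells us what ``real'' means.
\\[1mm]
\textit{Hilbert spaces with division:}
Malman \cite{Ma} showed that a nearly invariant subspace of a de~Branges space, if it has no common zeros, is an exponential times a de~Branges space. Aleman and Bergman \cite[Theorem 9]{AB} showed that, for Hilbert spaces of entire functions without common zeros, de~Branges' symmetry axiom follows from the other two up to a zero-free factor. Division at real points was studied, for real reproducing kernel Hilbert spaces, by Bufetov and Romanov \cite{BR}.

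\begin{flushleft}\textbf{The present contribution.}\end{flushleft}
\vspace*{-2mm}
Of the hypotheses of Theorem~\ref{thm:BW} we keep only the division of real zeros. The conclusion must then change. For instance, the Fourier transforms of test functions on a half-line are not dense in $C_0(1)$, but every measure annihilating them is absolutely continuous, so no function $B$ can detect this. We show that such one-sided behaviour is the only exception.

\begin{definition}
A linear space $\mc L$ of continuous functions $\R\to\C$ is a \emph{division space} if the following hold.
\begin{itemize}
\item[(D1)] For each $t\in\R$ there is $F\in\mc L$ with $F(t)\ne0$.
\item[(D2)] For almost every $t\in\R$, each $F\in\mc L$ with $F(t)=0$ has the form $F(x)=(x-t)G(x)$ with $G\in\mc L$.
\end{itemize}
We call $\mc L$ \emph{analytic} if all its elements extend holomorphically to one connected open set $D\supseteq\R$. This set is then fixed; for entire functions we take $D=\C$.
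\end{definition}

Let $N^+(\C^\pm)$ be the Smirnov class. We identify its elements with their boundary functions.

\begin{definition}
The half-plane $\C^\pm$ is \emph{admissible} for a division space $\mc L$ if there is a measurable function $k$ on $\R$, not zero almost everywhere, with $k\mc L\subseteq N^+(\C^\pm)$. We denote by $n(\mc L)\in\{0,1,2\}$ the number of admissible half-planes.
\end{definition}

The number $n(\mc L)$ does not involve the weight. Section~\ref{sec:ex} shows how to compute it. In the next definition we adapt the Krein class of \cite{BW}; note that $B$ need not be real on $\R$.

\begin{definition}
Let $\mc L\subseteq C_0(W)$ be an analytic division space. The class $\mc K(\mc L,W)$ consists of the holomorphic functions $B$ on $D$ with these properties.
\begin{itemize}
\item[(K1)] The set $T_B$ of real zeros of $B$ is nonempty, and these zeros are simple.
\item[(K2)] For each $F\in\mc L$, the quotient $F/B$ extends to a meromorphic function on $\C$ which has no nonreal poles and is of bounded type in $\C^+$ and $\C^-$.
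\item[(K3)] For each $F\in\mc L$, we have $y\cdot(F/B)(iy)\to0$ as $y\to\pm\infty$.
\item[(K4)] $\sum_{t\in T_B}W(t)/|B'(t)|<\infty$.
\end{itemize}
For such $B$ we put $\mu_B:=\sum_{t\in T_B}\delta_t/B'(t)$.
\end{definition}

Our main result reads as follows. A supremum over the empty set is $0$.

\begin{theorem}\label{thm:main}
Let $W$ be a weight, let $\mc L\subseteq C_0(W)$ be a division space, and let $F_0\in\mc L\setminus\{0\}$.
\begin{enumerate}[$(i)$]
\item If $n(\mc L)=0$, then $\mc L$ is dense in $C_0(W)$.
\item If $n(\mc L)=1$, then $\mc L$ is not dense if and only if
\begin{equation}\label{eq:log}
\int_\R\log^+\frac{W(x)}{|F_0(x)|}\,\frac{dx}{1+x^2}<\infty.
\end{equation}
\item If $n(\mc L)=2$ and $\mc L$ is analytic, then $\mc L$ is not dense if and only if $\mc K(\mc L,W)\ne\emptyset$. Moreover, for every $f\in C_0(W)$,
\begin{equation}\label{eq:dist}
\kappa(f)\le\dist(f,\mc L)\le\frac4\pi\,\kappa(f),\qquad
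\kappa(f):=\sup_{B\in\mc K(\mc L,W)}\frac{\big|\sum_{t\in T_B}f(t)/B'(t)\big|}{\sum_{t\in T_B}W(t)/|B'(t)|}.
\end{equation}
This remains true if one only admits functions $B$ with
\begin{equation}\label{eq:mt}
\sup_{F\in\mc L}\mt_+\frac FB=\sup_{F\in\mc L}\mt_-\frac FB=0.
\end{equation}
If $\mc L$ is closed under complex conjugation, one may also require that $B$ be real on $\R$. The constant $4/\pi$ cannot be lowered.
\end{enumerate}
If $\mc L$ is analytic and $n(\mc L)\le1$, then $\mc K(\mc L,W)=\emptyset$.
\end{theorem}

This contains Theorem~\ref{thm:BW}. A space as in that theorem has no common zeros in $\C$. Hence it is an analytic division space, and (K2) forces all zeros of $B$ to be real. By symmetry, $n(\mc L)\ne1$. Finally, if $B$ is as in the converse part of Theorem~\ref{thm:BW}, with $B(x_1)\ne0$ and $W(x_1)<\infty$, then $(z-x_1)B\in\mc K(\mc L,W)$.

The estimate \eqref{eq:dist} describes the whole closure of $\mc L$: it is the common kernel of the measures $\mu_B$. For symmetric spaces and real $f$, such a formula is implicit in de~Branges' method, with constant $1$.

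Without analyticity, the functions $B$ give way to singular measures. For a measure $\mu$ and a finite measure $\nu$ we write
\[
\|\mu\|:=\int W\,d|\mu|,\qquad C\nu(z):=\int\frac{d\nu(x)}{z-x}.
\]

\begin{definition}
A complex Radon measure $\mu\ne0$ with $\|\mu\|<\infty$ is \emph{elementary} for $\mc L$ if the closure of $\mc L$ in $L^1(|\mu|)$ is the hyperplane $X_\mu:=\{f\in L^1(|\mu|):\int f\,d\mu=0\}$.
\end{definition}

\begin{theorem}\label{thm:gen}
Let $\mc L\subseteq C_0(W)$ be a division space with $n(\mc L)=2$. Then, for every $f\in C_0(W)$,
\begin{equation}\label{eq:dist2}
s(f)\le\dist(f,\mc L)\le\frac4\pi\,s(f),\qquad s(f):=\sup_{\mu\text{ elementary}}\frac{|\int f\,d\mu|}{\|\mu\|}.
\end{equation}
In particular, $\mc L$ is not dense if and only if an elementary measure exists. Each elementary measure $\mu$ has the following properties.
\begin{enumerate}[$(i)$]
\item It is singular with respect to Lebesgue measure.
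\item In neither half-plane do the functions $C(F\mu)$, $F\in\mc L$, have a nonconstant common inner factor.
\item If $\mc L$ is analytic, then $\mu=\mu_B$ for some $B\in\mc K(\mc L,W)$ satisfying \eqref{eq:mt}.
\end{enumerate}
\end{theorem}

In $(i)$, ``singular'' cannot be improved to ``discrete'': the annihilator of $\mc L$ may be spanned by one singular continuous measure (Example~\ref{ex:sc}).

The main point of the proof is that, for $n(\mc L)=2$, the annihilator of $\mc L$ carries a conjugation even though $\mc L$ is not assumed to have one. This is a counterpart of the results of \cite{Ma,AB} for spaces of measures, whose Cauchy transforms need not continue across $\R$. Once the conjugation is found, de~Branges' extreme point argument applies. We use neither Theorem~\ref{thm:BW} nor Pitt's theorems.

\section{Tools}

We need three things: the dual of $C_0(W)$, some classical function theory, and an identity for Cauchy transforms which expresses (D2). Together they already settle the cases $n(\mc L)\le1$.

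Let $\mc M$ be the space of complex Radon measures $\mu$ on $\R$ with $\|\mu\|<\infty$. The first lemma is well known, cf.\ \cite[Theorem 2.1]{BW} and \cite{Po2}.

\begin{lemma}
The pairing $\int f\,d\mu$ identifies $\mc M$ isometrically with the dual of $C_0(W)$.
\end{lemma}
\begin{proof}
On compact sets $W$ has a positive lower bound. So a bounded functional is given on $C_c(\R)$ by a Radon measure $\mu$. By lower semicontinuity,
\[
\int W\,d|\mu|=\sup\Big\{\Big|\int f\,d\mu\Big|:\ f\in C_c(\R),\ |f|\le W\Big\}.
\]
Multiplying by cut-off functions shows that $C_c(\R)$ is dense in $C_0(W)$.
\end{proof}

Denote by $C_\pm\nu$ the nontangential boundary values of $C\nu$ from $\C^\pm$. Let $\mc H^\pm$ be the space of those $h\in N^+(\C^\pm)$ with $\int|h|^{1/2}(1+x^2)^{-1}dx<\infty$, with the metric given by this integral. It is a conformal copy of $H^{1/2}$ of the disc. The following facts can be found in \cite{CMR,Ga,RR}.
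\begin{itemize}
\item[(F1)] (Smirnov) The map $\nu\mapsto C\nu$ is continuous from the finite measures, with the variation norm, into $\mc H^\pm$. For an inner function $\Theta$, the set $\mc H^\pm\cap\Theta N^+(\C^\pm)=\Theta\mc H^\pm$ is closed in $\mc H^\pm$.
\item[(F2)] (F.\ and M.\,Riesz) We have $C\nu=0$ in $\C^\mp$ if and only if $\nu=h\,dx$ with $h\in H^1(\C^\pm)$. If $C\nu=0$ in both half-planes, then $\nu=0$.
\item[(F3)] If $h\not\equiv0$ is of bounded type in a half-plane, then $\log|h|$ is integrable on $\R$ against $dx/(1+x^2)$, and is area integrable over bounded subsets of the half-plane. In particular, $h\ne0$ a.e.\ on $\R$.
\item[(F4)] We have $N^+(\C^\pm)\cap L^1(\R)=H^1(\C^\pm)$, and functions in this space have integral zero. A nonzero holomorphic function on a half-plane whose imaginary part does not change sign is outer.
\item[(F5)] (Krein) An entire function $H\not\equiv0$ of bounded type in both half-planes has exponential type $\max(\mt_+H,\mt_-H)$.
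\end{itemize}

From now on, $\mc L\subseteq C_0(W)$ is a division space and $F_0\in\mc L\setminus\{0\}$ is fixed. We set
\[
\mc A:=\Big\{\mu\in\mc M:\ \int F\,d\mu=0\text{ for all }F\in\mc L\Big\},\qquad \Psi_\mu:=C(F_0\mu).
\]
We say that $\mu\in\mc A$ is \emph{visible} in a half-plane if $\Psi_\mu$ does not vanish identically there.

\begin{lemma}\label{lem:cauchy}
Let $\mu,\nu\in\mc A$ and $F\in\mc L$.
\begin{enumerate}[$(i)$]
\item $F_0\,C_\pm(F\mu)=F\,C_\pm(F_0\mu)$ a.e.\ on $\R$.
\item $\Psi_\nu\,C(F\mu)=\Psi_\mu\,C(F\nu)$ on $\C\setminus\R$.
\item If $\mu$ is not visible in a half-plane, then $C(F\mu)=0$ there. If $\mu$ is visible in neither half-plane, then $\mu=0$.
\item If $\mu$ is visible in a half-plane, then that half-plane is admissible and $F_0\ne0$ a.e.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ be a point at which (D2) holds and $\mu(\{t\})=0$. Then $F_0(t)F-F(t)F_0=(x-t)G$ with $G\in\mc L$. By dominated convergence, as $y\to0$,
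\[
F_0(t)\,C(F\mu)(t+iy)-F(t)\,\Psi_\mu(t+iy)=\int\frac{x-t}{t+iy-x}\,G(x)\,d\mu(x)\longrightarrow-\int G\,d\mu=0.
\]
This is $(i)$. It shows that the two sides of $(ii)$ have the same boundary values a.e.\ on the nonempty open set $\{F_0\ne0\}$. By (F3) they coincide. The first claim of $(iii)$ follows from $(i)$ and (F3) in the same way. If $\mu$ is visible in neither half-plane, then (F2) gives $F\mu=0$ for all $F\in\mc L$, and (D1) gives $\mu=0$.

Let $\mu$ be visible in $\C^\pm$. Then $C_\pm(F_0\mu)\ne0$ a.e., so by $(i)$ every $F\in\mc L$ vanishes a.e.\ on $\{F_0=0\}$. By (D1) and continuity, some countable subset of $\mc L$ has no common real zero. Hence $\{F_0=0\}$ is a null set. The function $k:=C_\pm(F_0\mu)/F_0$ satisfies $kF=C_\pm(F\mu)\in N^+(\C^\pm)$ for all $F\in\mc L$.
\end{proof}

Measures visible in just one half-plane are described by the classical argument of Szeg\H o and Krein.

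\begin{lemma}\label{lem:oneside}
Some $\mu\in\mc A$ is visible in $\C^+$ but not in $\C^-$ if and only if $\C^+$ is admissible and \eqref{eq:log} holds. The same is true with the half-planes interchanged.
\end{lemma}
\begin{proof}
Let $\mu$ be such a measure. By Lemma~\ref{lem:cauchy}$(iv)$, $\C^+$ is admissible and $F_0\ne0$ a.e. By (F2), $F_0\mu=h\,dx$ with $h\in H^1(\C^+)\setminus\{0\}$. Thus $\int|h|W/|F_0|\,dx\le\|\mu\|$. Now \eqref{eq:log} follows from (F3) and the inequality
\[
\log^+\frac W{|F_0|}\le|h|\frac W{|F_0|}+\big|\log|h|\big|.
\]

Conversely, assume \eqref{eq:log}, and let $k$ show that $\C^+$ is admissible. By (D1), some $kF$ is a nonzero element of $N^+(\C^+)$. Hence $k\ne0$ a.e., and $kF_0$ is a nonzero element of $N^+(\C^+)$ too. The function $W/|F_0|$ has a positive lower bound because $F_0\in C_0(W)$. Therefore
\[
\log\big(|k|W\cdot(1+x^2)\big)=\log|kF_0|+\log\frac W{|F_0|}+\log(1+x^2)
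\]
is integrable against $dx/(1+x^2)$. Let $O$ be outer in $\C^+$ with $|O|=|k|W\cdot(1+x^2)$ a.e., and set $\mu:=(k/O)\,dx$. Then $\|\mu\|=\pi$. For $F\in\mc L$, the function $kF/O$ lies in $N^+(\C^+)\cap L^1(\R)$. By (F4), $\mu\in\mc A$. By (F2), $\mu$ is visible in $\C^+$ only.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}, $(i)$ and $(ii)$)]
The space $\mc L$ is dense if and only if $\mc A=\{0\}$. A nonzero element of $\mc A$ is visible in at least one half-plane, and only in admissible ones. This gives $(i)$ and, with Lemma~\ref{lem:oneside}, also $(ii)$.
\end{proof}

\begin{corollary}\label{cor:two}
If $n(\mc L)=2$ and $\mc L$ is not dense, then some $\mu_0\in\mc A$ is visible in both half-planes.
\end{corollary}
\begin{proof}
Take $\mu\in\mc A\setminus\{0\}$. If it is visible in only one half-plane, then \eqref{eq:log} holds. Lemma~\ref{lem:oneside} then provides $\mu'\in\mc A$ visible only in the other one, and we take $\mu_0:=\mu+\mu'$.
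\end{proof}

\section{Necessity of `$\mc K(\mc L,W)\ne\emptyset$'}

This section has six steps. In Steps 1--4 we assume that $n(\mc L)=2$ and $\mc L$ is not dense, fix $\mu_0$ as in Corollary~\ref{cor:two}, and prove \eqref{eq:dist2}. In Steps 5 and 6 we study an arbitrary elementary measure. By the Hahn--Banach theorem, a measure $\mu\in\mc A\setminus\{0\}$ is elementary if and only if
\begin{equation}\label{eq:elem}
g\in L^\infty(|\mu|),\ g\mu\in\mc A\quad\Longrightarrow\quad g\text{ is constant }|\mu|\text{-a.e.}
\end{equation}

\step{Step 1; Division in the annihilator.}
Put $Z:=\{z\in\C\setminus\R:\Psi_{\mu_0}(z)\Psi_{\mu_0}(\bar z)\ne0\}$. This set is symmetric about $\R$ and has discrete complement in $\C\setminus\R$. For $\nu\in\mc A$ and $z\in Z$,
\begin{equation}\label{eq:div}
\frac{\nu}{x-z}\in\mc A\quad\Longleftrightarrow\quad\Psi_\nu(z)=0.
\end{equation}
Indeed, the left side says that $C(F\nu)(z)=0$ for all $F\in\mc L$, and by Lemma~\ref{lem:cauchy}$(ii)$ we have $\Psi_{\mu_0}(z)C(F\nu)(z)=\Psi_\nu(z)C(F\mu_0)(z)$. When \eqref{eq:div} holds, partial fractions give
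\begin{equation}\label{eq:div2}
\Psi_{\nu/(x-z)}(\zeta)=\frac{\Psi_\nu(\zeta)}{\zeta-z},\qquad\zeta\in\C\setminus\R,\ \zeta\ne z.
\end{equation}

\step{Step 2; A conjugation on Hilbert spaces of annihilating measures.}

\begin{lemma}\label{lem:hilbert}
Let $\tau\in\mc M$ be a positive measure with $\tau\ge|\mu_0|$, and let
\[
N:=\{g\in L^2(W\tau):\ g\tau\in\mc A\}.
\]
There is a Borel function $u$ with $|u|=1$ such that $u\bar g\in N$ for all $g\in N$. If $v$ is another such function, then there is a constant $c$ with $v\bar g=cu\bar g$ for all $g\in N$.
\end{lemma}
\begin{proof}
The measure $\sigma:=W\tau$ is finite, and $\|g\tau\|\le\|\tau\|^{1/2}\|g\|_{L^2(\sigma)}$. Hence $N$ is a closed subspace of $L^2(\sigma)$. Write $\Psi_g$ for $\Psi_{g\tau}$. For each $z\in Z$ there is $k_z\in N$ with
\[
\Psi_g(z)=\langle g,k_z\rangle,\qquad g\in N.
\]
Since $d\mu_0/d\tau\in N$, we have $k_z\ne0$. Fix $w\in Z$, and set
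\[
Z':=Z\setminus\{w,\bar w\},\qquad e_1:=\frac{k_w}{\|k_w\|},\qquad e_2:=\frac{k_{\bar w}}{\|k_{\bar w}\|},\qquad E_j:=\Psi_{e_j},
\]
where the norms are those of $L^2(\sigma)$. Note that $E_1(w)>0$ and $E_2(\bar w)>0$. By Lemma~\ref{lem:cauchy}$(iii)$, the elements $k_z$, $z\in Z'$, span a dense subspace of $N$.

\medskip\noindent\textit{(a) We show that $|e_1|=|e_2|$ $\sigma$-a.e.}
For $z\in Z'$, \eqref{eq:div} gives
\[
b_z:=\frac{E_2(z)e_1-E_1(z)e_2}{x-z}\in N.
\]
Put $\gamma:=\langle e_2,e_1\rangle$ and $r(z):=1/(w-z)$. Evaluating \eqref{eq:div2} at $\zeta=w$ and $\zeta=\bar w$, we get
\[
\langle b_z,e_1\rangle=\big(E_2(z)-\gamma E_1(z)\big)r(z),\qquad
\langle b_z,e_2\rangle=\big(\bar\gamma E_2(z)-E_1(z)\big)r^\#(z).
\]
In terms of
\[
m_{ij}(z):=\int\frac{e_i\overline{e_j}}{x-z}\,d\sigma(x),\qquad m_{ij}^\#=m_{ji},
\]
the same inner products equal $E_2m_{11}-E_1m_{21}$ and $E_2m_{12}-E_1m_{22}$. We compare the two expressions, and apply $\#$ to the second resulting equation. With $p:=m_{21}-\gamma r$ this gives
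\begin{equation}\label{eq:pair}
E_2\,(m_{11}-r)=E_1\,p,\qquad E_1^\#\,(m_{22}-r)=E_2^\#\,p,
\end{equation}
as identities of meromorphic functions on $\C\setminus\R$. Eliminating $p$, we find
\[
E_2E_2^\#\,(m_{11}-r)=E_1E_1^\#\,(m_{22}-r).
\]
Subtract from this equation its image under $\#$. Since $r^\#-r$ has no zeros, we obtain $E_1E_1^\#=E_2E_2^\#$. Now \eqref{eq:pair} yields
\[
E_1^\#E_2\,(m_{11}-r)=E_1^\#E_1\,p=E_2E_2^\#\,p=E_1^\#E_2\,(m_{22}-r).
\]
The function $E_1^\#E_2$ does not vanish at $\bar w$. Hence $m_{11}=m_{22}$ in the half-plane containing $\bar w$, and by symmetry in both half-planes. By (F2), $|e_1|^2\sigma=|e_2|^2\sigma$.

Define $u:=e_2/\overline{e_1}$ where $|e_1|=|e_2|\ne0$, and $u:=1$ elsewhere. Then $|u|=1$, $u\overline{e_1}=e_2$, and $u\overline{e_2}=e_1$.

\medskip\noindent\textit{(b) We show that $u\bar g\in N$ for all $g\in N$.}
The computation of $k_z$ below is the one in de~Branges' proof of \cite[Theorem 23]{dB3}. Let $U(\zeta):=(\zeta-\bar w)/(\zeta-w)$. By \eqref{eq:div} and \eqref{eq:div2}, multiplication by $U$ maps $N\ominus e_1$ unitarily onto $N\ominus e_2$, and $\Psi_{Ug}=U\Psi_g$ for $g\in N\ominus e_1$. Comparing the elements which represent $g\mapsto\Psi_g(z)$ on these two subspaces, we get, for $z\in Z'$,
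\[
k_z-\overline{E_2(z)}\,e_2=\overline{U(z)}\,U\cdot\big(k_z-\overline{E_1(z)}\,e_1\big).
\]
Multiplication by $(x-w)(\bar z-\bar w)$ turns this into
\begin{equation}\label{eq:kernel}
(w-\bar w)(x-\bar z)k_z=(x-w)(\bar z-\bar w)\overline{E_2(z)}\,e_2-(x-\bar w)(\bar z-w)\overline{E_1(z)}\,e_1.
\end{equation}
Take complex conjugates, multiply by $u$, and divide by $x-z$. The result is
\[
(\bar w-w)\,u\overline{k_z}=(z-w)E_2(z)e_1-(z-\bar w)E_1(z)e_2+(z-w)(z-\bar w)b_z.
\]
The right side lies in $N$. Since the $k_z$ span a dense subspace, (b) follows.

\medskip\noindent\textit{(c) Uniqueness.}
The map $g\mapsto v\bar g$ is an antiunitary involution of $N$. By \eqref{eq:div}, $N\ominus e_1$ consists of those $g\in N$ with $g/(x-w)\in N$, and $N\ominus e_2$ of those with $g/(x-\bar w)\in N$. The involution therefore interchanges these subspaces. So $v\overline{e_1}=ce_2$ for a constant $c$, and $v=cu$ a.e.\ on $\{e_1\ne0\}$. By (a) and \eqref{eq:kernel}, every element of $N$ vanishes a.e.\ outside this set.
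\end{proof}

\step{Step 3; A conjugation on the whole annihilator.}

\begin{lemma}\label{lem:J}
There is an antilinear involution $J:\mc A\to\mc A$ with the following properties.
\begin{enumerate}[$(i)$]
\item $|J\nu|=|\nu|$ for all $\nu\in\mc A$.
\item If $\nu\in\mc A$, $g\in L^\infty(|\nu|)$ and $g\nu\in\mc A$, then $J(g\nu)=\bar g\,J\nu$.
\item The real linear space $\mc A_J:=\{\nu\in\mc A:J\nu=\nu\}$ is weak$^*$ closed.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau$ as in Lemma~\ref{lem:hilbert}, let $\mc A_\tau:=\{g\tau:g\in N\}$. If $\tau\le\tau'$, then $\mc A_\tau\subseteq\mc A_{\tau'}$. Moreover, a function $u$ furnished by the lemma for $\tau'$ also serves for $\tau$. Indeed, for $g\tau\in\mc A_\tau$ the measure $u\bar g\tau$ lies in $\mc A$, and $u\bar g\in L^2(W\tau)$.

Choose $u_0$ for the measure $|\mu_0|$. For each $\tau$ choose $u_\tau$. By the uniqueness statement we may multiply $u_\tau$ by a unimodular constant so that $u_\tau\overline{\mu_0}=u_0\overline{\mu_0}$. If $\tau\le\tau'$, the maps $\nu\mapsto u_\tau\bar\nu$ and $\nu\mapsto u_{\tau'}\bar\nu$ differ on $\mc A_\tau$ by a constant factor. They agree at $\mu_0$, so they coincide on $\mc A_\tau$.

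Any two of the measures $\tau$ are dominated by their sum, and each $\nu\in\mc A$ belongs to $\mc A_\tau$ for $\tau=|\mu_0|+|\nu|$. Hence
\[
J\nu:=u_\tau\bar\nu,\qquad\nu\in\mc A_\tau,
\]
defines an antilinear involution of $\mc A$. Properties $(i)$ and $(ii)$ are immediate.

For $(iii)$, let $\nu\in\mc A$ and $z\in Z$, and put $\lambda:=\Psi_{\mu_0}(z)\nu-\Psi_\nu(z)\mu_0$. By \eqref{eq:div}, $\lambda/(x-z)\in\mc A$. By $(ii)$, $J\lambda/(x-\bar z)\in\mc A$. Thus $\Psi_{J\lambda}(\bar z)=0$, that is,
\[
\overline{\Psi_{\mu_0}(z)}\;\Psi_{J\nu}(\bar z)=\overline{\Psi_\nu(z)}\;\Psi_{J\mu_0}(\bar z).
\]
The map $\nu\mapsto\Psi_\nu(z)$ is weak$^*$ continuous, because $F_0/(z-x)\in C_0(W)$. Hence so is $\nu\mapsto\Psi_{J\nu}(\bar z)$. By Lemma~\ref{lem:cauchy}$(iii)$, we have $J\nu=\nu$ if and only if $\Psi_{J\nu}=\Psi_\nu$ on $Z$. This condition is weak$^*$ closed, and so is $\mc A$.
\end{proof}

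\step{Step 4; Extreme points and the distance estimate.}
Now de~Branges' argument \cite{dB1} applies. The set $K:=\{\nu\in\mc A_J:\|\nu\|\le1\}$ is convex and weak$^*$ compact. Since $\mc A=\mc A_J+i\mc A_J$, we have $K\ne\{0\}$, and so the extreme points of $K$ have norm $1$.

Every extreme point $\mu$ is elementary. To see this, let $g\in L^\infty(|\mu|)$ with $g\mu\in\mc A$. By Lemma~\ref{lem:J}$(ii)$, the measures $(\RE g)\mu$ and $(\IM g)\mu$ lie in $\mc A_J$. So we may assume that $g$ is real and $g\mu\in\mc A_J$. After subtracting a constant, we may also assume that $\int gW\,d|\mu|=0$. For small $\varepsilon>0$, both measures $(1\pm\varepsilon g)\mu$ then belong to $K$, and their mean is $\mu$. Hence $g=0$, which proves \eqref{eq:elem}.

Let $f\in C_0(W)$. By the Krein--Milman theorem,
\begin{equation}\label{eq:KM}
\Big|\int f\,d\nu\Big|\le s(f)\,\|\nu\|,\qquad\nu\in\mc A_J.
\end{equation}
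For arbitrary $\nu\in\mc A$, write $J\nu=\phi\nu$ with $|\phi|=1$, and put
\[
\nu_\theta:=\tfrac12\big(e^{i\theta}\nu+e^{-i\theta}J\nu\big)\in\mc A_J,\qquad 0\le\theta\le2\pi.
\]
Then $\nu=\frac1\pi\int_0^{2\pi}e^{-i\theta}\nu_\theta\,d\theta$. By Fubini's theorem,
\[
\int_0^{2\pi}\|\nu_\theta\|\,d\theta=\int\Big(\int_0^{2\pi}\tfrac12|e^{2i\theta}+\phi(x)|\,d\theta\Big)W(x)\,d|\nu|(x)=4\|\nu\|.
\]
With \eqref{eq:KM} this gives $|\int f\,d\nu|\le\frac4\pi s(f)\|\nu\|$. By the Hahn--Banach theorem,
\[
\dist(f,\mc L)=\sup\Big\{\Big|\int f\,d\nu\Big|:\ \nu\in\mc A,\ \|\nu\|\le1\Big\},
\]
and both inequalities in \eqref{eq:dist2} follow. If $\mc L$ is dense, all terms in \eqref{eq:dist2} are zero.

\step{Step 5; The support of an elementary measure.}
Let $\mu$ be elementary. By (D1), $\supp\mu$ has at least two points. For $z\in\C\setminus\supp\mu$, the function $1/(z-x)$ is bounded and nonconstant on $\supp\mu$. So \eqref{eq:elem} shows that
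\begin{equation}\label{eq:nozero}
\text{for each }z\in\C\setminus\supp\mu\text{ there is }F\in\mc L\text{ with }C(F\mu)(z)\ne0.
\end{equation}
By Lemma~\ref{lem:cauchy}, $\mu$ is visible in both half-planes and $F_0\ne0$ a.e.

The next proof tests against compactly supported elements of $X_\mu$. This device goes back to de~Branges and is also used in \cite{BW,Po1,Po2}.

\begin{lemma}\label{lem:support}
The measure $\mu$ is singular. If $\mc L$ is analytic, then $\supp\mu$ has no accumulation point in $\R$.
\end{lemma}
\begin{proof}
Suppose that the density of the absolutely continuous part of $\mu$ is nonzero on a set $E$ of positive Lebesgue measure. Choose a compact interval $I$ such that $E\cap I$ and $E\setminus I$ both have positive measure. Since $L^1(|\mu|\,|_I)$ has dimension at least two, there is $f\in X_\mu\setminus\{0\}$ vanishing outside $I$. Take $F_j\in\mc L$ with $F_j\to f$ in $L^1(|\mu|)$.

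Along a subsequence, $F_j\to f$ a.e.\ on $E$ and, by (F1), $C_+(F_j\mu)\to C_+(f\mu)$ a.e.\ on $\R$. Lemma~\ref{lem:cauchy}$(i)$ gives
\[
F_0\,C_+(f\mu)=f\,C_+(F_0\mu)=0\quad\text{a.e.\ on }E\setminus I.
\]
So $C(f\mu)$, which is holomorphic on $\C\setminus I$, vanishes on a subset of $\R\setminus I$ of positive measure. It thus vanishes identically, and $f\mu=0$. This is a contradiction.

Now let $\mc L$ be analytic, and suppose that $\supp\mu$ accumulates at $x_0\in\R$. Let $\Delta$ be an open disc centred at $x_0$ whose closure lies in $D$. By Lemma~\ref{lem:cauchy}$(i)$ and boundary uniqueness for functions of bounded type in a half-disc,
\begin{equation}\label{eq:cont}
F\,\Psi_\mu=F_0\,C(F\mu)\quad\text{in }\Delta\setminus\R,\qquad F\in\mc L.
\end{equation}
Consequently,
\[
\log|F(z)|\le\log\|F\|_{L^1(|\mu|)}+\log\frac{|F_0(z)|}{|\IM z|\,|\Psi_\mu(z)|}.
\]
By (F3), the last term is area integrable over $\Delta$. Since $\log|F|$ is subharmonic, averaging over small discs shows that $\sup_S|F|\le c_S\|F\|_{L^1(|\mu|)}$ for each compact set $S\subseteq\Delta$.

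Choose a compact interval $I\not\ni x_0$ whose interior contains two points of $\supp\mu$. Take $f\in X_\mu\setminus\{0\}$ vanishing outside $I$, and $F_j\to f$ as before. Then $F_j$ converges locally uniformly in $\Delta$ to a holomorphic function $\tilde f$, and $\tilde f=f$ $|\mu|$-a.e.\ on $\Delta\cap\R$. So $\tilde f$ vanishes at all points of $\supp\mu$ near $x_0$, and hence $\tilde f\equiv0$. Passing to the limit in \eqref{eq:cont} gives $C(f\mu)=0$ on $\Delta\setminus\R$. Again $f\mu=0$, a contradiction.
\end{proof}

\step{Step 6; The function $B$.}
Let $\mc L$ be analytic, let $\mu$ be elementary, and put $T:=\supp\mu$. By Lemma~\ref{lem:support}, each $C(F\mu)$ is meromorphic in $\C$, with at most simple poles, all lying in $T$. The function
\[
B:=F_0/\Psi_\mu
\]
is meromorphic in $D$. Lemma~\ref{lem:cauchy}$(i)$ and the identity theorem give
\begin{equation}\label{eq:B}
F=B\cdot C(F\mu)\quad\text{in }D,\qquad F\in\mc L.
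\end{equation}
By \eqref{eq:nozero} and \eqref{eq:B}, $B$ has no poles in $D\setminus T$. For $t\in\R$, apply \eqref{eq:B} to a function $F$ with $F(t)\ne0$. If $t\notin T$, we get $B(t)\ne0$. If $t\in T$, then $C(F\mu)$ has residue $F(t)\mu(\{t\})\ne0$ at $t$, so $B$ has a simple zero there and $B'(t)=1/\mu(\{t\})$.

Thus $B$ is holomorphic on $D$ and satisfies (K1). Also $\mu=\mu_B$, which gives (K4). Condition (K2) follows from \eqref{eq:B} and (F1). Finally, (K3) holds because
\[
iy\,C(F\mu)(iy)=\int\frac{iy}{iy-x}\,F(x)\,d\mu(x)\longrightarrow\int F\,d\mu=0,\qquad y\to\pm\infty.
\]
Hence $B\in\mc K(\mc L,W)$.

Suppose that $\mc L$ is closed under complex conjugation. Then $\bar\mu\in\mc A$, and by \eqref{eq:elem} it is a constant multiple of $\mu$. After multiplying $\mu$ by a unimodular constant, we may assume that $\mu$ is real. Using \eqref{eq:B} with a real-valued $F\ne0$, we see that $B$ is then real on $\R$.

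\section{Computing inner factors and mean type}

\begin{lemma}\label{lem:inner}
Let $\mu$ be elementary, and let $\Theta$ be an inner function in $\C^\pm$ with $C(F\mu)\in\Theta N^+(\C^\pm)$ for all $F\in\mc L$. Then $\Theta$ is constant.
\end{lemma}
\begin{proof}
By (F1), $\Theta$ divides $C(f\mu)$ for every $f\in X_\mu$. It is therefore enough to find one such function which is outer.

Choose $a\in\R$ and compact sets $I_1\subseteq(-\infty,a)$ and $I_2\subseteq(a,\infty)$ of positive $|\mu|$-measure. Let $\rho_j$ be the restriction of $|\mu|$ to $I_j$, normalized to have mass $1$. Then $\rho:=\rho_2-\rho_1$ equals $f\mu$ for some $f\in X_\mu$. Since $\rho(\R)=0$,
\[
(z-a)\,C\rho(z)=\int\frac{(x-a)\,d\rho(x)}{z-x}.
\]
The measure $(x-a)\rho$ is positive and nonzero. By (F4), the right side and $z-a$ are outer in both half-planes. Hence so is $C\rho$.
\end{proof}

\begin{corollary}\label{cor:mt}
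The function $B$ from Step 6 satisfies \eqref{eq:mt}.
\end{corollary}
\begin{proof}
For $F\ne0$, the function $F/B=C(F\mu)$ is a nonzero element of $N^+(\C^\pm)$. So $\mt_\pm(F/B)=-a$, where $a\ge0$ is the largest number for which $e^{\pm iaz}$ divides its inner factor. If one of the suprema in \eqref{eq:mt} were equal to $-\varepsilon<0$, then $e^{\pm i\varepsilon z}$ would be a common inner factor. This contradicts Lemma~\ref{lem:inner}.
\end{proof}

Steps 4--6, Lemma~\ref{lem:inner} and Corollary~\ref{cor:mt} together prove Theorem~\ref{thm:gen}.

\section{Sufficiency of `$\mc K(\mc L,W)\ne\emptyset$'}

This direction rests on the usual interpolation formula, cf.\ \cite[Lemma 5.1]{BW}.

\begin{lemma}\label{lem:suff}
Let $\mc L$ be analytic and $B\in\mc K(\mc L,W)$. Then $F/B=C(F\mu_B)$ for all $F\in\mc L$, and $\mu_B\in\mc A\setminus\{0\}$.
\end{lemma}
\begin{proof}
By (K1) and (K4), $\mu_B\in\mc M\setminus\{0\}$. The poles of $F/B$ and $C(F\mu_B)$ cancel, so $H:=F/B-C(F\mu_B)$ is entire. It is of bounded type in both half-planes and tends to zero along $i\R$. By (F5) it has exponential type zero, and by the Phragm\'en--Lindel\"of principle $H=0$. Dominated convergence and (K3) now give
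\[
\int F\,d\mu_B=\lim_{y\to\infty}iy\,C(F\mu_B)(iy)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of the rest of Theorem~\ref{thm:main})]
Let $\mc L$ be analytic. If $B\in\mc K(\mc L,W)$, then $\mu_B\in\mc A\setminus\{0\}$, so $\mc L$ is not dense. Since $\Psi_{\mu_B}=F_0/B$, the measure $\mu_B$ is visible in both half-planes. By Lemma~\ref{lem:cauchy}$(iv)$, $n(\mc L)=2$. This proves the last sentence of the theorem.

Now let $n(\mc L)=2$. Lemma~\ref{lem:suff} gives $\kappa(f)\le\dist(f,\mc L)$. By Theorem~\ref{thm:gen}, every elementary measure equals $\mu_B$ for some $B\in\mc K(\mc L,W)$ satisfying \eqref{eq:mt}. In the symmetric case, $B$ is real on $\R$ up to a constant factor, by Step 6. Hence $s(f)\le\kappa(f)$, even if only these functions $B$ are admitted. The upper bound in \eqref{eq:dist} now follows from \eqref{eq:dist2}. In particular, $\mc K(\mc L,W)\ne\emptyset$ when $\mc L$ is not dense. The optimality of $4/\pi$ is shown in Example~\ref{ex:sharp}.
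\end{proof}

\section{Examples and sharpness}\label{sec:ex}

For entire functions, admissibility can be read off from zeros and growth.

\begin{lemma}
Let $\mc L$ be a division space of entire functions without common zeros in $\C$. Then $\C^\pm$ is admissible if and only if the zeros of $F_0$ in $\C^\pm$ satisfy the Blaschke condition, each $F/F_0$ with $F\in\mc L$ is of bounded type in $\C^\pm$, and $\sup_{F\in\mc L}\mt_\pm(F/F_0)<\infty$.
\end{lemma}
\begin{proof}
It suffices to treat $\C^+$. Let $k\mc L\subseteq N^+(\C^+)$, and write $h_F:=kF$. As in Lemma~\ref{lem:oneside}, $h_{F_0}\not\equiv0$. By boundary uniqueness, $F/F_0=h_F/h_{F_0}$ in $\C^+$. This quotient is of bounded type, and its mean type is at most $-\mt_+h_{F_0}$. Since $\mc L$ has no common zeros, every zero of $F_0$ in $\C^+$ is a zero of $h_{F_0}$ of at least the same multiplicity. This gives the Blaschke condition.

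Conversely, let $b$ be the Blaschke product with the zeros of $F_0$ in $\C^+$, let $a$ be the supremum of the mean types, and put $k:=e^{iaz}b/F_0$. Each $kF$ is holomorphic and of bounded type in $\C^+$, is meromorphic across $\R$, and has nonpositive mean type. Its Nevanlinna factorization thus has no singular factor in the denominator, so $kF\in N^+(\C^+)$.
\end{proof}

\begin{example}
Let $I$ be an open interval, and let $\mc L$ consist of the functions $\int\varphi(s)e^{isz}\,ds$ with $\varphi\in C_c^\infty(I)$. By the lemma, $n(\mc L)$ is the number of finite endpoints of $I$. So all three cases of Theorem~\ref{thm:main} occur. For a half-line and $W\ge1$, part $(ii)$ is the classical criterion $\int\log W(x)\,(1+x^2)^{-1}dx<\infty$.
\end{example}

\begin{example}
For a nonempty set $\Lambda\subseteq\C\setminus\R$, the space
\[
\mc L_\Lambda:=\spn\{(x-\lambda)^{-1}:\lambda\in\Lambda\}
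\]
is a division space. It is analytic if $\Lambda$ has no accumulation point in $\R$.

A half-plane is admissible exactly when the part of $\Lambda$ in it satisfies the Blaschke condition. In one direction, take for $k$ the Blaschke product. In the other, $k$ must itself be a nonzero Smirnov function vanishing on that part of $\Lambda$. Our theorems therefore cover weighted approximation by these rational functions for an arbitrary set of nonreal poles.
\end{example}

\begin{example}[The constant $4/\pi$ is optimal]\label{ex:sharp}
Let $m\ge3$, and put
\[
\theta_j:=\frac{\pi(j-\frac12)}m,\qquad t_j:=\cot\theta_j\quad(1\le j\le m),\qquad Q(z):=\prod_{j=1}^m(z-t_j).
\]
Set $W(t_j):=|Q'(t_j)|\sin\theta_j$ and $W:=\infty$ elsewhere. Let $\mc L$ be the polynomials of degree at most $m-3$. Then $\mc A$ consists of the measures
\[
\mu_{\alpha,\beta}:=\sum_j\frac{\alpha t_j+\beta}{Q'(t_j)}\,\delta_{t_j},\qquad\alpha,\beta\in\C,
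\]
and $\|\mu_{\alpha,\beta}\|=\sum_j|\alpha\cos\theta_j+\beta\sin\theta_j|$. Choose a continuous $f$ with $f(t_j)=Q'(t_j)e^{-i\theta_j}\sin\theta_j$. Since $\sum_je^{-2i\theta_j}=0$, we have
\[
\int f\,d\mu_{\alpha,\beta}=\frac m2(\alpha-i\beta).
\]
Taking $(\alpha,\beta)=(1,i)$ shows that $\dist(f,\mc L)\ge1$.

If $\mu_B=\mu_{\alpha,\beta}$, then $1/B=(\alpha z+\beta)/Q$ by Lemma~\ref{lem:suff}. Since $B$ is entire, $(\alpha,\beta)$ is a multiple of a real vector $(\cos\varphi,\sin\varphi)$. For such a vector the integral has modulus $m/2$, while the norm is $\sum_j|\cos(\theta_j-\varphi)|=2m/\pi+O(1)$, uniformly in $\varphi$. Hence
\[
s(f)\le\kappa(f)\le\frac\pi4+O\Big(\frac1m\Big).
\]
So $4/\pi$ is optimal in both \eqref{eq:dist} and \eqref{eq:dist2}.
\end{example}

\begin{example}[Singular continuous measures are needed]\label{ex:sc}
Let $\sigma$ be a singular continuous probability measure with compact support. For $\alpha\in\C^-$, the function
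\[
\theta:=\frac{C\sigma-\alpha}{C\sigma-\bar\alpha}
\]
is inner in $\C^+$. By Frostman's theorem \cite{Ga}, and because $C\sigma$ has only countably many critical values, we can choose $\alpha$ so that $\theta$ is a Blaschke product with simple zeros. Let $\Lambda$ be its zero set.

The real part of $(1+\theta)/(1-\theta)$ is a positive multiple of the Poisson integral of $\sigma$. By Clark's theorem \cite{CMR}, the map $g\mapsto(1-\theta)C(g\sigma)$ is a bijection of $L^2(\sigma)$ onto $H^2\ominus\theta H^2$. Hence $\Lambda$ is infinite, and $C(g\sigma)$ vanishes on $\Lambda$ only for $g=0$. Thus $\mc L_\Lambda$ is dense in $L^2(\sigma)$, and so in $L^1(\sigma)$.

We pass to a weight by Bakan's construction \cite{Ba}, in the form given in \cite{Po2}. Let $(f_j)$ be dense in $C_c(\R)$ for the supremum norm. Choose $F_{jl}\in\mc L_\Lambda$ with $\|f_j-F_{jl}\|_{L^1(\sigma)}\le4^{-j-l}$, and put
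\[
W:=1+\sum_{j,l\ge1}2^{j+l}\,|f_j-F_{jl}|.
\]
Then $W$ is a weight, $\int W\,d\sigma<\infty$, and $\|f_j-F_{jl}\|_W\le2^{-j-l}$. So $\mc L_\Lambda$ is dense in $C_0(W)$.

Fix $\lambda_0\in\Lambda$, and let $\mc L:=\mc L_{\Lambda\setminus\{\lambda_0\}}$. Then $n(\mc L)=2$, and $\mc A$ has dimension at most one. For $\lambda\in\Lambda\setminus\{\lambda_0\}$,
\[
\int\frac{d\sigma(x)}{(x-\lambda)(x-\lambda_0)}=-\frac{C\sigma(\lambda)-C\sigma(\lambda_0)}{\lambda-\lambda_0}=0.
\]
Hence $\mc A$ is spanned by the singular continuous measure $\sigma/(x-\lambda_0)$. The space $\mc L$ is not dense, yet no nonzero discrete measure in $\mc M$ annihilates it.
\end{example}

\end{document}
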